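# Polynomial hypergraphs over finite fields: an exact quasi-randomness criterion, second-order terms, and cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Yip and Yoo showed that an admissible symmetric polynomial in $k$ variables over $\mathbb F_q$ defines a quasi-random hypergraph, by counting even partial octahedra with error $O(q^{2k-1})$. We replace admissibility by a necessary and sufficient condition, extract the second-order term, and reduce the error to $O(q^{2k-3/2})$. We count induced subhypergraphs with up to a constant times $(\log q)^{1/(k-1)}$ vertices. This order is optimal and gives the clique bound they predicted. We also count $f$-Diophantine $m$-sets with error $O(q^{m-1})$ for all admissible $f$ when $k\le5$, and for all absolutely irreducible admissible $f$ when $k$ is arbitrary.

## 1. Introduction

Let $k\ge2$, let $q$ be a power of an odd prime $p$, let $K=\overline{\mathbb F}_q$, and let $\chi$ be the quadratic character. Let $f\in\mathbb F_q[x_1,\dots,x_k]$ be a nonzero symmetric polynomial of degree at most $d$. The $k$-graph $Y_f$ has vertex set $\mathbb F_q$. Its edges are the $k$-sets on which $f$ is a square, zero included. Its cliques are the *$f$-Diophantine sets*.

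For $u=(u_i(0),u_i(1))_{i\le k}$ and $\varepsilon\in\{0,1\}^k$, put $u_\varepsilon=(u_i(\varepsilon_i))_{i\le k}$. Let $\mathrm{EPO}(f)$ count the $u\in\mathbb F_q^{2k}$ with distinct entries for which an even number of the $u_\varepsilon$ are edges. Quasi-randomness in the sense of Chung and Graham [CG] means $\mathrm{EPO}(f)=(\frac12+o(1))q^{2k}$.

For a $k$-graph $H$ on $[m]$, let $N_H(f)$ be the number of labelled induced copies of $H$ in $Y_f$. We write $x_I=(x_i)_{i\in I}$ and $(q)_n=q(q-1)\cdots(q-n+1)$.

### Known results

Call $f$ *primitive* if $f(t,a)$ is a nonzero polynomial in $t$ for every $a\in K^{k-1}$. Call it *admissible* if it is primitive and not a constant times a square. The main theorem of Kim, Yip and Yoo [KYY, Theorem 1.3] says that for admissible $f$,
$$\mathrm{EPO}(f)=\tfrac12q^{2k}+O_{k,d}(q^{2k-1}).\tag{1}$$
They remark that $f$ may also be multiplied by factors that each omit a variable. For admissible $f$ they further prove that:

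* the number of $f$-Diophantine $m$-sets is $q^m/(m!\,2^{\binom mk})+O_{k,d,m}(q^{m-1/2})$;
* the clique number satisfies $\omega(Y_f)\gg_{k,d}(\log q)^{1/k}$.

They predict $\omega(Y_f)\gg(\log q)^{1/(k-1)}$. This was known for $k=2$ [KYY2], for $x_1\cdots x_k+1$ [H], and for certain sparse polynomials [YY].

Shparlinski [Sh] obtained the error $O(q^{m-1})$ for $f=x_1x_2+r$, $r\ne0$. Gu [Gu] extended his method to $f=g(x_1\cdots x_k)$, obtaining that error for linear $g$. Gu asked whether more general symmetric polynomials can be treated.

Related work includes the Gowers norm bounds for the Legendre symbol in [FKM] and the regularity lemma for definable hypergraphs in [CL].

### New results

An *odd factor* of a polynomial is an irreducible factor over $K$ of odd multiplicity. Let $h$ be the product of those odd factors of $f$ that involve all $k$ variables, scaled to have coefficients in $\mathbb F_q$. Call $f$ **nondegenerate** if $h$ is nonconstant.

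Every irreducible factor of a primitive symmetric polynomial involves all variables, so admissible polynomials are nondegenerate. The converse fails. For example, the elementary symmetric polynomials $e_2,\dots,e_{k-1}$ are irreducible and nondegenerate, but not primitive.

**Theorem A.** *The following hold with constants depending only on $k$ and $d$.*

1. *If $f$ is degenerate, then $\mathrm{EPO}(f)=q^{2k}+O(q^{2k-1})$.*
2. *If $f$ is nondegenerate, then*
$$\mathrm{EPO}(f)=\tfrac12(q)_{2k}+\tfrac12c(f)\,q^{2k-1}+O(q^{2k-3/2}),$$
*where $c(f)\ge-1$ is a bounded integer, given by formula (5) below.*
3. *For $f=x_1+\dots+x_k$ and for $f=x_1\cdots x_k+1$, we have $c(f)=-1$ if $k=2$, $c(f)=0$ if $k=3$, and $c(f)=1$ if $k\ge4$.*

Thus, in bounded degree, nondegeneracy is equivalent to quasi-randomness. Part 3 shows that the error in (1) is attained by the Paley and Diophantine hypergraphs, and gives its coefficient.

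**Theorem B.** *Let $f$ be nondegenerate and $m\ge k$. Suppose that $\eta:=d\,m^k\,2^{\binom{m-1}{k-1}}q^{-1/2}\le1$. Then every $k$-graph $H$ on $[m]$ satisfies*
$$N_H(f)=(1+O_k(\eta))\,q^m\,2^{-\binom mk}.$$
*In particular, for fixed $k$ and $d=q^{o(1)}$,*
$$\omega(Y_f)\ge(1-o(1))\big((k-1)!\,\log_4q\big)^{1/(k-1)},$$
*and every $k$-graph of that order is an induced subhypergraph of $Y_f$.*

This proves the prediction of [KYY]. A $k$-graph on $q$ vertices can contain every $H$ only if $2^{\binom mk}\le q^m$. So the range of $m$ is optimal up to a factor $(2k)^{1/(k-1)}+o(1)$.

**Theorem C.** *Let $f$ be admissible and $m\ge k$. Assume at least one of the following:*

* *(a) $k\le5$;*
* *(b) $f$ has at most two odd factors;*
* *(c) $h(t,a)$ has $\deg_{x_1}h$ distinct roots for some $a\in K^{k-1}$ with $a_1=a_2$;*
* *(d) $m\le k+1$.*

*Then every family $T$ of at least two $k$-subsets of $[m]$ satisfies*
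$$\sum_{x\in\mathbb F_q^m}\prod_{I\in T}\chi(f(x_I))=O_{k,d,m}(q^{m-1}).\tag{2}$$
*Consequently, if $\rho$ is the edge density of $Y_f$ and $H$ is a $k$-graph on $[m]$ with $e$ edges, then*
$$N_H(f)=\rho^e(1-\rho)^{\binom mk-e}q^m+O_{k,d,m}(q^{m-1}).$$
*In case (b), $\rho$ may be replaced by $1/2$.*

So the saving of a full factor $q$ in (1) extends from the octahedron to every configuration with at least two edges. In particular, there are $\binom qm\rho^{\binom mk}+O(q^{m-1})$ $f$-Diophantine $m$-sets. One cannot always replace $\rho$ by $1/2$: for $f=g(x_1+\dots+x_k)$ with $g$ cubic, $\rho-\frac12$ can have order $q^{-1/2}$.

Condition (c) covers the admissible polynomials $g(x_1+\dots+x_k)$ and $g(x_1\cdots x_k)$. For the latter, (2) is due to Gu. We do not know whether (2) holds when (a)–(d) all fail. Theorems A and B have no such restriction.

## 2. Preliminaries

We use the Lang–Weil estimate and Weil's bound: $|\sum_t\chi(G(t))|\le(\deg G)\sqrt q$ if $G\ne0$ has a root of odd multiplicity. We handle inseparability with the following fact.

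**(I)** If a polynomial is squarefree over a field of characteristic $p$, then over the algebraic closure each irreducible factor has multiplicity a power of $p$. In particular, that multiplicity is odd.

For $G\in\mathbb F_q[x_1,\dots,x_n]$ of degree at most $D$, let $S_\nu(G)$ be the quadratic character sum of $G$ over $\mathbb F_{q^\nu}^n$.

**Lemma 1.** *Suppose that $S_\nu(G)=\sum_{j=1}^s\gamma_j^\nu+O_G(q^{\nu\theta})$ as $\nu\to\infty$, where $s\ge0$ and all $|\gamma_j|>q^\theta$. Then $s=O_{n,D}(1)$ and $S_1(G)=\sum_j\gamma_j+O_{n,D}(q^\theta)$. If $\gamma_j=q^a\zeta_j$ with $a\in\mathbb Z$ and roots of unity $\zeta_j$, then $\sum_j\zeta_j\in\mathbb Z$.*

*Proof.* The hypersurface $w^2=G$ has $q^{\nu n}+S_\nu(G)$ points over $\mathbb F_{q^\nu}$. Its zeta function is a rational function over $\mathbb Q$ (Dwork) of total degree $O_{n,D}(1)$ [Bo]. Hence $S_\nu(G)=\sum_\alpha n_\alpha\alpha^\nu$, where the integers $n_\alpha$ are invariant under conjugation of $\alpha$ and $\sum|n_\alpha|=O_{n,D}(1)$.

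Comparing poles of $\sum_\nu S_\nu z^\nu$ shows that the $\gamma_j$ are exactly the $\alpha$ with $|\alpha|>q^\theta$, counted with multiplicity. This gives the first two claims. In the last claim the multiset of the $\zeta_j$ is stable under conjugation, so its sum is a rational algebraic integer. ∎

In particular, Lang–Weil gives
$$S_1(G)=O_{n,D}(q^{n-1/2})\quad\text{if $G$ has an odd factor.}\tag{3}$$

## 3. Proof of Theorem A

### 3.1. Reduction to a complete sum

Let $\sigma(a)=-1$ for nonsquares $a$ and $\sigma(a)=1$ otherwise. Put
$$\Phi(u)=\prod_\varepsilon\sigma(f(u_\varepsilon)),\qquad G(u)=\prod_\varepsilon h(u_\varepsilon).$$
Then $2\,\mathrm{EPO}(f)=(q)_{2k}+\sum'\Phi(u)$, where $\sum'$ runs over tuples with distinct entries.

Over $\mathbb F_q$ we can write $f=hgs^2$, where $g$ is a product of polynomials that each omit a variable. Then $\prod_\varepsilon g(u_\varepsilon)$ is a square in $\mathbb F_q[u]$. So $\Phi=\chi(G)$ wherever no $f(u_\varepsilon)$ vanishes, which excludes $O(q^{2k-1})$ tuples. Taking $h=1$ proves part 1.

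Now let $f$ be nondegenerate. Let $\Sigma$ be the hypersurface where some $f(u_\varepsilon)$ vanishes or two entries coincide. Any two of its $\mathbb F_q$-irreducible components share $O(q^{2k-2})$ points. The components are of two kinds.

The first kind consists of the $k$ hyperplanes $u_i(0)=u_i(1)$. On each of these, $\chi(G)=1$ outside $O(q^{2k-2})$ points.

Every other component is defined by a polynomial in a single tuple $u_\varepsilon$. Fix the value of $u_\varepsilon$, and let $b$ be the tuple of the other $k$ entries. Apart from $f(b)$, each $f(u_{\varepsilon'})$ omits a variable of $b$. Those that vanish identically contribute $1$ to $\Phi$. The product of the rest, including $f(b)$, has an odd factor. By (3), $\sum_b\Phi=O(q^{k-1/2})$. Likewise $\sum_b\chi(G)=O(q^{k-1/2})$. So both $\Phi$ and $\chi(G)$ sum to $O(q^{2k-3/2})$ over the component.

It follows that
$$2\,\mathrm{EPO}(f)=(q)_{2k}+S_1(G)-kq^{2k-1}+O(q^{2k-3/2}).\tag{4}$$

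### 3.2. A second moment

In this subsection constants may depend on $f$, until we apply Lemma 1. Put $y=(u_i(0),u_i(1))_{2\le i\le k}$ and
$$F_y(t)=\prod_{\varepsilon\in\{0,1\}^{k-1}}h(t,y_\varepsilon).$$
As in [KYY], $S_\nu(G)=\sum_yS_\nu(F_y)^2$, where $y$ and $t$ range over $\mathbb F_{q^\nu}$. The factors $h(t,y_\varepsilon)$ are pairwise coprime, because their irreducible factors involve different sets of variables.

Replace each coordinate of $y$ by its $q^e$-th power, for a large fixed $e$. This permutes the points over every $\mathbb F_{q^\nu}$. An irreducible factor $P_0(t^{p^j},y_\varepsilon)$, with $P_0$ separable in its first variable, becomes the $p^j$-th power of a polynomial separable in $t$. Thus $F_y$ becomes a square times $F^*_y=\prod_\varepsilon h^*(t,y_\varepsilon)$, where $F_y^*$ is separable for generic $y$.

Over a dense open set $B\subset\mathbb A^{2k-2}$, the curves $w^2=F_y^*(t)$ form a smooth projective family. Let $V$ be the local system of their first cohomology groups with $\mathbb Q_2$ coefficients. For $y\in B$, the inner sum is $-\operatorname{tr}(\mathrm{Frob}_y\mid V)+O(1)$.

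Let $E$ be the algebra of endomorphisms of $V$ that commute with geometric monodromy. Since $V$ is pure, it is geometrically semisimple [De, 3.4.1], so $E$ is semisimple. Also $V\otimes V\cong\operatorname{End}(V)(-1)$. The trace formula and Deligne's bound on weights [De, 3.3.1] give
$$\sum_{y\in B(\mathbb F_{q^\nu})}S_\nu(F_y)^2=\tau_\nu q^{\nu(2k-1)}+O(q^{\nu(2k-3/2)}),\qquad\tau_\nu=\operatorname{tr}(\mathrm{Frob}^\nu\mid E).$$

Let $\mathcal B$ be the closed set of those $y$ for which $F_y$ is a square in $K[t]$. By Weil's bound, the points outside $B\cup\mathcal B$ contribute $O(q^{\nu(2k-2)})$ in total. Each point of $\mathcal B$ with $F_y\ne0$ contributes $q^{2\nu}+O(q^\nu)$. The locus $F_y=0$ has codimension at least two, since every factor of $h$ involves $t$.

Let $\beta_\nu$ count the geometric components of $\mathcal B$ that have codimension one and are defined over $\mathbb F_{q^\nu}$. The hyperplanes $u_i(0)=u_i(1)$ show that $\beta_\nu\ge k-1$. By Lang–Weil,
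$$S_\nu(G)=(\beta_\nu+\tau_\nu)q^{\nu(2k-1)}+O(q^{\nu(2k-3/2)}).$$

*Frobenius has finite order on $E$.* At the generic point of $u_2(0)=u_2(1)$, the polynomial $F^*_y$ keeps its degree and becomes the square of a separable polynomial. So the curve degenerates to two rational curves meeting in nodes, and its Jacobian has toric reduction. By [SGA, IX], the logarithm $N$ of local monodromy satisfies $\ker N=\operatorname{im}N=:V_0$. Moreover, the decomposition group acts on $V_0$, the cohomology of the dual graph, through a finite quotient.

If $a\in E$ kills $V_0$, then $Na=aN=0$, so $a(V)\subset V_0$. The kernel of $E\to\operatorname{End}(V_0)$ is therefore an ideal of square zero, and it vanishes by semisimplicity. The decomposition group surjects onto $\operatorname{Gal}(K/\mathbb F_q)$, so the claim follows.

Thus $\beta_\nu+\tau_\nu$ is a sum of $\nu$-th powers of roots of unity. Also $\tau_1\ge0$, because $\tau_\nu$ is periodic and differs by $o(1)$ from a nonnegative number. Lemma 1 and (4) now prove part 2, with
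$$c(f)=\beta_1+\tau_1-k.\tag{5}$$

### 3.3. The Paley and Diophantine hypergraphs

We use a standard vanishing-cycle argument.

**Lemma 2.** *Let $\rho_1,\dots,\rho_n$, with $n\ge3$, be distinct regular functions on a smooth connected variety over $K$. Join $i$ and $j$ if there is a prime divisor along which $\rho_i=\rho_j$ is the only coincidence. If this graph is connected, then geometric monodromy acts absolutely irreducibly on $H^1$ of the curves $w^2=\prod_i(s-\rho_i)$.*

*Proof.* Along such a divisor the curve acquires one node. By the Picard–Lefschetz formula [SGA, XV], the monodromy group contains a map $x\mapsto x+\kappa\langle x,\delta_{ij}\rangle\delta_{ij}$ with $\kappa\ne0$.

Recall that $H^1(\mathbb F_2)$ is the space of even sets of branch points modulo complementation, with pairing $|S\cap S'|\bmod2$. The double covers that extend to étale covers of the nodal fibre correspond to the sets meeting $\{i,j\}$ evenly. Hence $\delta_{ij}$ reduces to $\{i,j\}$ modulo $2$.

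By connectedness and Nakayama's lemma, the $\delta_{ij}$ span $H^1$. Adjacent edges have odd, hence nonzero, pairing. A nonzero invariant subspace over $\overline{\mathbb Q}_2$ pairs nontrivially with some $\delta_{ij}$, and so contains it. By connectedness it contains all of them. ∎

Let $f=h$ be $\sum x_i$ or $\prod x_i+1$. Here we may take $e=0$. If $k=2$, then $F_y$ is quadratic, $V=0$ and $\beta_1=1$, so $c(f)=-1$. Assume $k\ge3$ and put $M=2^{k-2}$.

In the additive case, put $z_i=(u_i(0)-u_i(1))/2$, translate $t$, and write $z^\gamma$ for $\sum\gamma_iz_i$. In the multiplicative case, pass to the étale cover $u_i(0)=\mu_iz_i$, $u_i(1)=\mu_i/z_i$ of the torus, rescale $t$, and write $z^\gamma=\prod z_i^{\gamma_i}$. In both cases
$$F_y=\prod_{\epsilon\in\{\pm1\}^{k-1}}(t-z^\epsilon).$$
A prime divisor on which $z^\epsilon=z^{\epsilon'}$ determines the nonzero vector $\gamma=(\epsilon-\epsilon')/2\in\{0,\pm1\}^{k-1}$ up to sign.

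If $\gamma$ has one nonzero entry, the divisor lies over some $u_i(0)=u_i(1)$. Otherwise, any sign vector that differs from both $\gamma$ and $-\gamma$ on the support of $\gamma$ gives a simple root there. In the multiplicative case, $F_y$ also has simple roots generically on each coordinate hyperplane. Hence $\beta_1=k-1$.

In the original coordinates, the two families have the respective involutions
$$(t,w)\mapsto\Big(-t-\sum_{i\ge2}(u_i(0)+u_i(1)),\,w\Big),\qquad(t,w)\mapsto\Big(\frac1{\Pi t},\,\frac{w}{t^M\Pi^{M/2}}\Big),$$
where $\Pi=\prod_{i\ge2}u_i(0)u_i(1)$. These split $V=V^+\oplus V^-$ over $\mathbb F_q$.

In the new coordinates, put $s=t^2$ and $\rho_\epsilon=(z^\epsilon)^2$ in the additive case. Put $s=t+t^{-1}$ and $\rho_\epsilon=z^\epsilon+z^{-\epsilon}$ in the multiplicative case. Let $R(s)=\prod(s-\rho_\epsilon)$, the product being over the $M$ pairs $\pm\epsilon$. Then $V^+$ comes from $w^2=R(s)$ and has rank $M-2$. The summand $V^-$ comes from $w^2=sR(s)$, respectively $w^2=(s^2-4)R(s)$, and has rank $M$.

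Lemma 2 applies to each nonzero summand:

* For $V^-$, use the divisors $z^\epsilon=0$, respectively $z^\epsilon=\pm1$. The only coincidence there is $\rho_\epsilon=0$, respectively $\rho_\epsilon=\pm2$.
* For $V^+$, let $\epsilon,\epsilon'$ differ in one coordinate and put $\gamma=(\epsilon+\epsilon')/2$. On $z^\gamma=0$, respectively $z^\gamma=1$, the only coincidence is $\rho_\epsilon=\rho_{\epsilon'}$.

Both graphs are connected. The two ranks differ, so $E$ is spanned by the projections onto the nonzero summands, and Frobenius fixes these. Hence $\tau_1=1$ for $k=3$ and $\tau_1=2$ for $k\ge4$. Formula (5) gives part 3. ∎

## 4. Proof of Theorem B

We add one vertex at a time using Weil's bound, as in [BT] for Paley graphs and [H] for $k$-Diophantine tuples. For general $f$ we must keep the chosen vertices in general position, and then control the copies that are not.

**Lemma 3.** *Let $f$ be nondegenerate. For distinct $(k-1)$-sets $A,B$ there are nonzero polynomials $D_A\in K[x_A]$ and $R_{A,B}\in K[x_{A\cup B}]$ of degree $O(d^2)$ with the following property. Let $\mathcal A$ be a nonempty family of $(k-1)$-sets. If no $D_A$ or $R_{A,B}$ with $A,B\in\mathcal A$ vanishes at $a$, then $\prod_{A\in\mathcal A}f(a_A,t)$ is nonzero and has a root of odd multiplicity.*

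*Proof.* Write $f=P^eQ$, where $P$ is irreducible and involves all variables, $e$ is odd, and $P\nmid Q$. Write $P(x_A,t)=P_0(x_A,t^{p^j})$ with $\partial_tP_0\ne0$. Let $\ell$ be the leading coefficient of $P$ in $t$. Put
$$D_A=\ell\cdot\operatorname{Res}_t(P_0,\partial_tP_0)\cdot\operatorname{Res}_t(P,Q),\qquad R_{A,B}=\operatorname{Res}_t\big(P(x_A,t),f(x_B,t)\big).$$
These are nonzero by Gauss's lemma. For $R_{A,B}$, note that $P(x_A,t)$ involves a variable absent from $f(x_B,t)$.

Fix $A\in\mathcal A$. Then $P(a_A,t)$ has a root. This root has the odd multiplicity $ep^j$ in $f(a_A,t)$, and it is not a root of any other $f(a_B,t)$. ∎

Let $W\in K[x_1,\dots,x_m]$ be the product of all $D_A$, all $R_{A,B}$, all $f(x_I)$ with $|I|=k$, and all $x_i-x_j$ with $i<j$. It is nonzero, of degree $w=O_k(d^2m^{2k-2})$.

Call $(a_1,\dots,a_j)$ *good* if $W(a_1,\dots,a_j,x_{j+1},\dots,x_m)$ is not the zero polynomial. The empty tuple is good. A good tuple of length $j<m$ has at most $w$ extensions by one entry that are not good.

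Put $r=\binom{m-1}{k-1}$. Fix a good tuple $a$ of length $j<m$, and signs $s_A$ for the $(k-1)$-subsets $A\subset[j]$. By Lemma 3 and Weil's bound, the number of good extensions $(a,t)$ with $\chi(f(a_A,t))=s_A$ for all $A$ is
$$\sum_t\prod_A\frac{1+s_A\chi(f(a_A,t))}2+O(w)=q\,2^{-\binom j{k-1}}+O(dr\sqrt q+w).$$
The relative error is $O_k(\eta/m)$. Multiplying over $j$, we find that every $k$-graph on $[n]$, with $n\le m$, has
$$(1+O_k(\eta))\,q^n2^{-\binom nk}\tag{6}$$
good induced copies.

Now take any induced copy $(a_1,\dots,a_m)$ of $H$ and read it from left to right. Keep an entry if appending it to the entries already kept gives a good tuple. Otherwise discard it.

Suppose a given set of $s$ positions is discarded. The kept entries form a good copy of the corresponding induced subhypergraph of $H$. Given these entries, each discarded entry has at most $w$ possible values. Also $\binom mk-\binom{m-s}k\le sr$. So by (6), the number of copies that are not good, divided by $q^m2^{-\binom mk}$, is
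$$\ll_k\sum_{s\ge1}\binom ms\Big(\frac{w2^r}q\Big)^s\ll_k\eta^2.$$
This proves the asymptotic formula.

Finally, fix $\epsilon>0$. If $m^{k-1}\le(1-\epsilon)(k-1)!\log_4q$ and $d=q^{o(1)}$, then $\eta\le q^{-\epsilon/2+o(1)}$. Hence every $H$ occurs when $q$ is large. ∎

## 5. Proof of Theorem C

We show that the relevant double cover has trivial Albanese variety. Here the Albanese map $\phi:X\dashrightarrow A$ is the universal *rational* map from $X$ to an abelian variety. We use two known results.

* A rational map from a smooth variety to an abelian variety is a morphism. It is constant if the variety is rational [Mi, §3].
* Let $X/\mathbb F_q$ be geometrically irreducible of dimension $m\ge2$, with $A=0$. Then $\#X(\mathbb F_{q^\nu})=q^{\nu m}+O_X(q^{\nu(m-1)})$. This is [GL, §11], applied to a projective closure.

In §§5.1–5.3, $K$ is any algebraically closed field of odd characteristic.

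### 5.1. Labels

Let $F\in K[x_1,\dots,x_m]$ be nonconstant and squarefree. Let $X$ be the variety $w^2=F$, with involution $\iota:w\mapsto-w$ and Albanese map $\phi:X\dashrightarrow A$.

The map $\phi+\phi\circ\iota$ descends to $\mathbb A^m$, so it is constant. After a translation, $\phi\circ\iota=-\phi$. For each irreducible factor $P$ of $F$, the map $\phi$ then sends the divisor $P=w=0$ to a single point $\lambda(P)\in A[2]$. We call this point the *label* of $P$.

The next lemma is a variant, proved by 2-descent, of Zariski's theorem on cyclic covers with irreducible branch curve [Za].

**Lemma 4.** *If $A\ne0$, there are at least three distinct labels.*

*Proof.* Suppose not. After translating by a point of $A[2]$, all labels lie in a subgroup $\Gamma$ of order at most two. Let $\pi:A\to A'=A/\Gamma$ be the quotient map.

Let $O\subset\mathbb A^m$ be the complement of the singular locus of $F=0$. Its preimage $X^\circ\subset X$ is smooth. Consider the étale $A'[2]$-torsor
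$$Y=\{(x,a)\in X^\circ\times A':2a=\pi\phi(x)\}$$
over $X^\circ$. The involution $(x,a)\mapsto(\iota x,-a)$ commutes with $A'[2]$. It fixes every point above the ramification divisor, because $\pi\phi=0$ there. So $A'[2]$ acts freely on the quotient, and $Y$ is the pullback of an étale $A'[2]$-torsor over $O$.

The complement of $O$ has codimension at least two, so $\operatorname{Pic}O=0$ and all units on $O$ are constant. By Kummer theory the torsor is trivial. Hence $\pi\phi=2\psi$ for some rational map $\psi:X\dashrightarrow A'$. By universality, $\pi=2\alpha$ for a homomorphism $\alpha$. Then $A[2]\subset\Gamma$, which is impossible since $|A[2]|\ge4$. ∎

### 5.2. Intersections of branch components

Now allow any $k\ge1$. Let $h$ be a nonconstant, squarefree, primitive polynomial in $k$ variables, symmetric up to scalars. Let $T$ be a family of at least two $k$-subsets of $[m]$, which we call edges. Put
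$$F=\prod_{I\in T}h(x_I).$$
This is squarefree, since every factor of $h$ involves all $k$ variables. By the Nullstellensatz, $h$ stays primitive over extensions of $K$.

Take distinct edges $I,J$ and irreducible factors $P\mid h(x_I)$ and $Q\mid h(x_J)$. Put $U=I\cup J$ and $b=|I\setminus J|$. Choose $v\in I\setminus J$ and $u\in J\setminus I$. The set $P=Q=0$ is nonempty, as we can solve for $x_v$ and $x_u$ separately. Let $Z$ be an irreducible component of it. Let $I_1=I,I_2=J,I_3,\dots,I_r$ be the edges $L$ for which $h(x_L)$ vanishes on $Z$.

**Lemma 5.**

1. *Each $I_j$ lies in $U$, and the sets $B_j=U\setminus I_j$ are pairwise disjoint of size $b$.*
2. *If $r\le3$, then $\lambda(P)=\lambda(Q)$.*

*Proof.* (1) By primitivity, the projection of $Z$ that forgets $x_u,x_v$ has finite fibres. Hence $\dim Z=m-2$ and this projection is dominant.

Let $\xi$ be the generic point of $Z$. A *circuit* is a minimal set of indices whose coordinates in $\xi$ are algebraically dependent. If $h(\xi_L)=0$, primitivity makes each coordinate of $\xi_L$ algebraic over the others. So $L$ is a union of circuits. The coordinates outside $U$ are independent over $\xi_U$. Therefore the union of all circuits is $U$.

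The union of two distinct circuits has transcendence degree at least two less than its size. Since $\dim Z=m-2$, all remaining coordinates are independent over it. Thus *any two distinct circuits have union $U$*. As $|U|>k$, each $I_j$ is a single circuit, and (1) follows.

(2) Let $\Omega$ be the algebraic closure of $K(\xi_i:i\ne u,v)$. By (I), in $\Omega[x_u,x_v]$ we have $F=F^*s^2$, where $F^*$ is squarefree and has the same zero set as $F$. On the normal surface $X^*:w^2=F^*$, the map $\phi$ induces a rational map $\phi^*$. It takes the values $\lambda(P)$ and $\lambda(Q)$ above the lines $x_v=\xi_v$ and $x_u=\xi_u$, respectively.

If $r=2$, these lines are the only branches of $F^*=0$ through $(\xi_u,\xi_v)$. If $r=3$, the reduced curve $h(x_{I_3})=0$ also passes through this point. That curve and its singular points are defined over the algebraic closure of $K(\xi_{I_3\setminus\{u,v\}})$. The point $(\xi_u,\xi_v)$ is not defined over that field, because $I_3$ is a circuit containing $u$ and $v$. So the curve contributes one smooth branch.

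The singularity of $X^*$ is therefore $w^2=xy$ or $w^2=xy\,c(x,y)$, with $c=0$ a third smooth branch. This is a rational double point of type $A_1$ or $D_{2n}$. On a resolution, $\phi^*$ is a morphism. It is constant on the exceptional fibre, which is a connected union of rational curves. By normality, $\phi^*$ is regular at the singular point. Its value there equals both $\lambda(P)$ and $\lambda(Q)$. ∎

**Lemma 6.** *Every edge carries the same set of labels.*

*Proof.* Let $P\mid h(x_I)$ and $J\ne I$. Choose a bijection $\pi:I\to J$ that fixes $I\cap J$ pointwise. Renaming variables by $\pi$ turns $P$ into a factor $Q$ of $h(x_J)$. Choose $Z$ to contain the irreducible set
$$\Lambda=\{P=0,\ x_{\pi(l)}=x_l\text{ for all }l\in I\}.$$

Suppose $r\ge4$. Pick $i\in B_3$ and $j\in B_4$; both lie in $I\cap J$. At the generic point $\zeta$ of $\Lambda$, the coordinates $\zeta_l$ with $l\in I\setminus\{i\}$ are algebraically independent. Every entry of $\zeta_{I_3}$ is one of these, and $\zeta_j$ occurs exactly once. So $h(\zeta_{I_3})=0$ contradicts primitivity. Hence $r\le3$ and $\lambda(P)=\lambda(Q)$. ∎

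### 5.3. Configurations on $k+1$ vertices

**Lemma 7.** *If $m=k+1$, then $A=0$.*

*Proof.* Write $T=\{[k+1]\setminus\{i\}:i\le n\}$ with $2\le n\le k+1$. We induct on $n$, for all $k$ and $K$ at once. For $n\le3$, Lemma 5 makes all labels equal, and Lemma 4 applies.

Let $n\ge4$. Put $u=n-1$ and $v=n$, and let $x'$ denote the other $k-1$ variables. On the hyperplane $\Delta:x_u=x_v=y$ we have, up to a scalar,
$$F|_\Delta=h(x',y)^2\prod_{i\le n-2}h(x'_{\hat i},y,y),$$
where $x'_{\hat i}$ omits $x_i$. This is nonzero by primitivity.

We claim that $\phi$ is constant on each component of $X|_\Delta$. If $h(\,\cdot\,,y,y)$ is the square of a polynomial, these components are rational, and the claim holds.

Otherwise $h(\,\cdot\,,y,y)$ has an odd factor. By primitivity this factor involves all of the first $k-2$ variables. By (I), the product of the odd factors over $\overline{K(y)}$ is nonconstant. It is also primitive and symmetric up to scalars. By induction, $\phi$ is constant on the geometric generic fibre of $X|_\Delta$ over the $y$-line. This fibre is irreducible and stable under $\iota$, so the constant lies in $A[2]$. This proves the claim.

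Now take the surface $X^*$ of Lemma 5 for the edges $I,J$ omitting $u$ and $v$. The diagonal of its base plane passes through $(a,a)$ for every root $a$ of $h(x',t)$. By the proof of Lemma 6, $r\le3$ at these points. So $\phi^*$ is regular at the unique point above $(a,a)$. Its value there is the label of the factor of $h(x_I)$ with root $a$.

Any component of the preimage of the diagonal contains all these points, and $\phi^*$ is constant on it by the claim. So $I$ carries only one label. Lemmas 6 and 4 give $A=0$. ∎

### 5.4. Conclusion

Let $f$ and $T$ be as in Theorem C, and suppose $A\ne0$. By Lemmas 4 and 6, every edge carries at least three labels. This is impossible in case (b).

In the other cases, any two edges $I,J$ have factors with different labels. By Lemma 5, a corresponding component $Z$ has $r\ge4$. We show that $b=1$.

This is automatic in case (d). In case (a) it follows from $4b\le|U|=k+b$.

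In case (c), pick $i\in B_3$ and $j\in B_4$, and let $\tau$ be the transposition $(i\,j)$. It preserves the scheme $\mathcal V=\{h(x_I)=h(x_J)=0\}$. Consider the open subset of $\mathbb A^{m-2}$ over which these two polynomials, in $x_v$ and $x_u$ respectively, each have $\deg_{x_1}h$ distinct roots. Over this set $\mathcal V$ is finite étale, and $Z$ surjects onto it. By (c), the set meets the hyperplane $x_i=x_j$. So $Z$ contains a smooth point of $\mathcal V$ fixed by $\tau$, which forces $\tau Z=Z$. Then $I_3$ and $\tau I_3$ are distinct circuits. Hence $U=I_3\cup\tau I_3=I_3\cup\{i\}$, and $b=1$.

Thus any two edges share $k-1$ vertices, and some $(k+1)$-set $U$ contains three edges $I_1,I_2,I_3$. An edge $L\not\subset U$ would satisfy $L\cap U=L\cap I_j$ for $j=1,2,3$. This is impossible, since $|I_1\cap I_2\cap I_3|=k-2$. So $F$ involves only the variables $x_U$, and Lemma 7 gives a contradiction.

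Therefore $A=0$. By [GL] and Lemma 1, $S_1(F)=O_{k,d,m}(q^{m-1})$. Since $f$ is a constant times $h$ times a square, this proves (2).

Finally, put $\theta=q^{-k}S_1(f)$. Then $\theta=2\rho-1+O(1/q)$, and $\theta=O(q^{-1/2})$ by (3). Let $s_I=1$ for edges of $H$ and $s_I=-1$ for non-edges. By (2),
$$N_H(f)=\sum_x\prod_I\frac{1+s_I\chi(f(x_I))}2+O(q^{m-1})=\frac{q^m}{2^{\binom mk}}\Big(1+\theta\sum_Is_I\Big)+O(q^{m-1}).$$
Since $\theta^2=O(1/q)$, this equals $q^m\prod_I\frac{1+s_I\theta}2+O(q^{m-1})$, which is the stated formula. In case (b), Lemma 4 also applies to $w^2=h$ and gives $\theta=O(1/q)$. ∎
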